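\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\la}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\hh}{\mathtt{h}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tr}{Tr}
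\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\eu}{eu}

\begin{document}

\title{Motivic summands of parabolic modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calm\`es, Neshitov and Zainoulline showed that every motivic decomposition of a versal flag variety $E/P$ gives a decomposition of the parabolic Demazure module $D_P^\star$. We prove the converse for all split reductive groups, all parabolic subgroups and all Landweber exact theories, including integral algebraic cobordism. For local coefficients the correspondence is bijective. It follows that the cobordism module governs the decompositions of $E/P$ in every free theory. For the Chow module the converse is false: we give a versal quadric whose Chow motive is indecomposable and whose module over the nil Hecke algebra decomposes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

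Much of what is known about torsors under algebraic groups is encoded in the motivic decompositions of twisted flag varieties. For Chow motives modulo a prime, the indecomposable summands are shifts of Karpenko's upper motives~\cite{Ka}, and in the generically split case they are described by the $J$-invariant~\cite{PSZ}. For a versal torsor one expects to read off the decompositions from an algebraic object built out of the root datum.

Let $G$ be a split reductive group over a field of characteristic $0$. Let $T\subset B\subset P$ be a split maximal torus, a Borel subgroup and a parabolic subgroup, and let $E$ be a versal $G$-torsor. Let $\hh=\Omega\otimes_{\LL}R$ be a free oriented cohomology theory~\cite{LM}, where $R$ is a graded algebra over the Lazard ring. The natural candidate for such an object is the parabolic module $D_P^\star=\hh_T(G/P)$ over the formal affine Demazure algebra $D$. Its decompositions match those of the motive $[E/P]$ if $P=B$, by Neshitov, Petrov, Semenov and Zainoulline~\cite{NPSZ}, and more generally if $P$ is special, by Neshitov~\cite{Ne}. For an arbitrary $P$, Calm\`es, Neshitov and Zainoulline \cite[\S\S3--4]{CNZ} identified the decompositions of $[E/P]$ with those of the relative equivariant motive of $G/P$, and embedded the endomorphism ring of the latter into $\End_D(D_P^\star)$. This gives a map between isomorphism classes of graded decompositions
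\begin{equation}\tag{*}
\{\text{decompositions of }[E/P]\}\la\{\text{decompositions of }D_P^\star\},
\end{equation}
so the module bounds the motive from one side. The comodules of Petrov and Semenov~\cite{PS} give restrictions of a similar kind for arbitrary torsors. The question addressed here is whether the bound (*) is exact.

Our main result is Theorem~\ref{thm:main}:
\begin{quote}
\emph{If $\hh$ is Landweber exact, then the map \textup{(*)} is surjective for all $G$ and all $P$. If in addition the ring $R^0$ is local, then \textup{(*)} is bijective.}
\end{quote}
This covers algebraic cobordism, Brown--Peterson cohomology, $K$-theory, and the Johnson--Wilson and Morava $E$-theories. In each of them $[E/P]$ is indecomposable if and only if $D_P^\star$ is. Moreover, the endomorphisms of the cobordism module compute the decompositions of $[E/P]$ in every free theory, including Chow groups and Morava $K$-theories (Corollary~\ref{cor:free}). If $R^0$ is not local, the theorem says that summands with isomorphic modules are isomorphic locally on $\operatorname{Spec}R^0$. We do not know whether they are isomorphic globally.

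The proof compares the two endomorphism rings modulo their radicals. The first step is an induction over cuspidal Levi subgroups, in the spirit of Harish-Chandra theory. It shows that a Weyl invariant of a Levi subgroup $L$ matters only through its restriction to the central torus of $L$, taken over the residue field of $R$ (Theorem~\ref{thm:crit}). The second step shows that, for a Landweber exact theory, every such restriction is a series in Chern classes of representations of $L$ (Theorem~\ref{thm:center}). This is an analogue, for Weyl invariants and for all heights, of a computation with Chow groups by Karpenko and Merkurjev~\cite{KM}. It rests on a divisibility property of the Lubin--Tate formal group, which we prove with a Hecke operator.

The hypothesis on $\hh$ cannot be dropped. For $G=(SL_4\times Spin_{12})/\mu_2$ we find a versal flag variety whose Chow motive is indecomposable although its Chow module decomposes over $\Z$ (Proposition~\ref{prop:albert}). The Chow modules and the motives also disagree for the simple group $HSpin_{20}$ (Proposition~\ref{prop:hspin}).

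Section~\ref{sec:end} describes the homomorphisms between parabolic modules. Sections~\ref{sec:cusp} and~\ref{sec:center} carry out the two steps, and Section~\ref{sec:main} deduces the main theorem. Section~\ref{sec:chow} treats Chow motives. The statement on formal groups is proved in the appendix.

\section{Homomorphisms of parabolic modules}\label{sec:end}

Here we fix the notation and express every homomorphism of parabolic modules through equivariant correspondences and Weyl invariants (Lemma~\ref{lem:mackey}).

\medskip
\paragraph{\it Equivariant cohomology}
Rings, modules and ideals are graded, and power series are formed degree by degree. A \emph{system of idempotents} is a finite complete system of pairwise orthogonal idempotents of degree $0$. In Sections~\ref{sec:end}--\ref{sec:center} the ring $R$ is torsion-free.

Let $W$ be the Weyl group and $S=\hh_T(\pt)$. The Chern class $x_\lambda\in S$ of a non-zero character $\lambda$ is not a zero-divisor. Levi subgroups are taken to contain $T$, and $W_P=W_L$ is the Weyl group of the Levi subgroup $L$ of $P$. We write $\int_Y$ for the push-forward to the point and $\eu$ for the top Chern class. We use the following facts on flag varieties $Y$, $Y'$ (see \cite{CZZ} and \cite[\S3]{NPSZ}).

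\begin{itemize}
\item The classes of resolutions of the Schubert varieties form an $S$-basis of $\hh_T(Y)$. One has $\hh_T(Y)\otimes_SR=\hh(Y)$ and $\hh_T(Y\times Y')=\Hom_S(\hh_T(Y),\hh_T(Y'))$.
\item Restriction to the $T$-fixed points is injective, and is bijective after inverting the $x_\alpha$ for all roots $\alpha$. One has $\int_Yb=\sum_{y\in Y^T}b|_y/\eu(T_yY)$.
\end{itemize}
In particular, a map between sums of such modules that is built from equivariant pull-backs and push-forwards is surjective if it is surjective on integral Chow groups. Indeed, apply Nakayama's lemma for $\Omega$ and extend scalars.

\begin{lem}\label{lem:char}
Restriction to the base point is an isomorphism $\hh_T(G/P)^W\to S^{W_P}$. Its inverse $c$ satisfies $c(a)|_{wP}=w(a)$.
\end{lem}

\begin{proof}
It is injective because $W$ is transitive on the fixed points. For $P=B$ the inverse is the forgetful map $c_B\colon S=\hh_G(G/B)\to\hh_T(G/B)$. In general, the push-forward along $\pi\colon G/B\to G/P$ is surjective, so $\pi_*\sigma=1$ for some $\sigma$. For $a\in S^{W_P}$ the class $\pi_*(\sigma c_B(a))$ restricts to $w(a)$ at $wP$.
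\end{proof}

\paragraph{\it Two endomorphism rings}
Let $X$ be the disjoint union of the varieties $G/P$ for all $P\supset B$. The algebra $D$ is generated by $S$ and the elements $x_\alpha^{-1}(1-s_\alpha)$. Thus a map of parabolic modules is $D$-linear if and only if it is $S$-linear and $W$-equivariant \cite[\S3]{CNZ}. Put
\[
\cD=\End_D(\hh_T(X))=\hh_T(X\times X)^W,
\]
and let $\cC\subset\cD$ be the image of $\hh_G(X\times X)$. Let $\bar\cC\subset\bar\cD$ be their images in $\End_R(\hh(X))$. We denote by $1_P\in\cC$ the projector onto $D_P^\star$.

For $a\in S^{W_P}$ let $m_a\in 1_P\cD 1_P$ be the multiplication by $c(a)$. If $a$ comes from $\hh_L(\pt)=\hh_G(G/P)$, then $m_a\in\cC$.

\medskip
\paragraph{\it Decomposition by orbits}
The following is a form of the decompositions of \cite{CGM,Br}. Let $P,Q\supset B$, let $L$ be the Levi subgroup of $P$, and let $w$ run over the minimal representatives of $W_P\backslash W/W_Q$. The group $P_w=(P\cap wQw^{-1})R_u(P)$ is parabolic and $B\subset P_w\subset P$. The quotient $P/P_w$ is a flag variety of $L$. It is a point if and only if $L$ fixes $wQ$.

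The orbit $C_w=PwQ/Q$ is a fibration in affine spaces over $P/P_w$. By equivariant resolution of singularities, it is dense and open in a smooth projective $P$-variety $\tilde C_w$ to which the natural maps extend:
\[
P/P_w\stackrel{f_w}{\longleftarrow}\tilde C_w\stackrel{g_w}{\la}G/Q .
\]
The variety $G\times^P\tilde C_w$ maps to $G/P_w$ and to $G/Q$. It therefore defines an element $\theta_w\colon D_{P_w}^\star\to D_Q^\star$ of $\cC$. Let $\pi_w\colon G/P_w\to G/P$ be the projection.

\begin{lem}\label{lem:mackey}
\textup{(a)} Each element of $\hh_T(G/Q)^{W_P}$ is uniquely of the form $\sum_wg_{w*}f_w^*(b_w)$ with $b_w\in\hh_T(P/P_w)^{W_P}$.

\textup{(b)} Let $\phi\in\Hom_D(D_P^\star,D_Q^\star)$, and let $[\pt]$ be the class of the base point. Then there are unique $a_w\in S^{W_{P_w}}$ with $\phi([\pt])=\sum_wg_{w*}f_w^*c(a_w)$, and
\[
\phi=\sum_w\theta_w\, m_{a_w}\,\pi_w^* .
\]
\end{lem}

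\begin{proof}
The map $\sum g_{w*}f_w^*\colon\bigoplus_w\hh_T(P/P_w)\to\hh_T(G/Q)$ is surjective, since it is surjective on Chow groups by the localization sequence. Both sides are free of rank $|W/W_Q|$, so it is bijective. It commutes with $W_P$, which gives (a).

The class $\phi([\pt])$ is $W_P$-invariant, so (a) and Lemma~\ref{lem:char} for $L$ give the $a_w$. By base change, the two sides of the last formula agree on $[\pt]$. The $W$-translates of $[\pt]$ span $D_P^\star$ after inverting the $x_\alpha$, so the two sides are equal.
\end{proof}

\section{Cuspidal Levi subgroups}\label{sec:cusp}

We now compare $\cC$ and $\cD$ modulo radicals. The outcome is Theorem~\ref{thm:crit}.

In this section and the next, $R^0$ is local. Then $R$ has a unique maximal graded ideal. The quotient $\kappa$ is a graded field, that is, its non-zero homogeneous elements are invertible. Let $\epsilon\colon S\to\kappa$ be the augmentation.

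\medskip
\paragraph{\it The central torus}
Let $L$ be a split reductive group with maximal torus $T$, and let $Z_L$ be its maximal central torus. The $Z_L$-equivariant coefficient ring of the theory $\hh\otimes_R\kappa$ is $\kappa[[t_1,\dots,t_r]]$. Restriction gives
\[
\rho_L\colon S^{W_L}\la\kappa[[t_1,\dots,t_r]],\qquad I_L:=\ker\rho_L .
\]
The ideal $I_L$ is prime and is contained in $\ker\epsilon$.

\begin{dfn}
The group $L$ is \emph{cuspidal} if $\epsilon(\int_Yb)=0$ for every flag variety $Y\neq\pt$ of $L$ and every $b\in\hh_T(Y)^{W_L}$.
\end{dfn}

\begin{lem}\label{lem:aniso}
Let $L$ be a cuspidal Levi subgroup of a split reductive group $H$ (possibly $H=L$), and let $Y$ be a flag variety of $H$ without $L$-fixed points. Then $\int_Yb\in I_L$ for all $b\in\hh_T(Y)^{W_L}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:mackey}(a) and the projection formula we may assume $H=L$. Then $Z_L$ acts trivially on $Y$, so the multiplication $T\times Z_L\to T$ induces a map $\hh_T(Y)\to\hh_T(Y)[[t_1,\dots,t_r]]$. It commutes with $W_L$ and with $\int_Y$. If it sends $b$ to $\sum b_\gamma t^\gamma$, then the $b_\gamma$ are invariant, and $\rho_L(\int_Yb)=\sum\epsilon(\int_Yb_\gamma)t^\gamma=0$.
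\end{proof}

\begin{prop}\label{prop:stable}
Suppose that the Levi subgroup $L$ of $P$ is cuspidal. Then
\[
\int_{G/P}c(a)\,b\in I_L\qquad\text{for all }a\in I_L,\ b\in\hh_T(G/P)^{W_L}.
\]
\end{prop}

\begin{proof}
Put $Y=G/P$. We use induction on $\dim Y$, for all pairs $(G,P)$ at once. The case $P=G$ is clear. Otherwise choose a simple root $\beta$ that is not a root of $L$, and let $l(\alpha)$ be the coefficient of $\beta$ in a root $\alpha$.

We first enlarge the group. Let $\Gm$ act on $G$ through the fundamental coweight of $\beta$, and put $G^+=G\rtimes\Gm$. This group has maximal torus $T^+=T\times\Gm$, and $Y=G^+/P^+$, where $P^+$ has Levi subgroup $L^+=L\times\Gm$. We have $\hh_{T^+}(\pt)=S[[t]]$ and $I_{L^+}=I_L[[t]]$, and $L^+$ is cuspidal. Regard $a$ as a constant series. The class $b$ lifts to $\hh_{T^+}(Y)^{W_L}$, by Lemma~\ref{lem:mackey}(a) with the $\tilde C_w$ chosen $P^+$-equivariant. It suffices to prove the assertion for $G^+$ and then put $t=0$.

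The integers $l$ such that $[l](t)=0$ over $\kappa$ form a subgroup $d\Z\ne\Z$. Let $H$ be the connected centralizer in $G^+$ of the subgroup $\mu_d$ of $\Gm$, where $\mu_0=\Gm$. Its roots are the $\alpha$ with $l(\alpha)\in d\Z$. So $L^+$ is a Levi subgroup of $H$, and $\beta$ is not a root of $H$. The $H$-orbits $Y_i$ of the $T^+$-fixed points of $Y$ are flag varieties of $H$. Let $N_i$ be their normal bundles, and put
\[
\delta=\prod_i\prod_{y\in Y_i^{T^+}}\eu(N_i)|_y .
\]
This element is $W_L$-invariant. It is a product of classes $x_\alpha$ with $l(\alpha)\notin d\Z$, and such a class restricts to $[l(\alpha)](t)\ne0$ on $\Gm\subset Z_{L^+}$. Hence $\delta\notin I_{L^+}$.

The class $\prod_y(\eu(N_i)-\eu(N_i)|_y)$ vanishes at all fixed points of $Y_i$, so it is zero. Expanding it, we get $\delta=\eu(N_i)u_i$ with $u_i\in\hh_{T^+}(Y_i)^{W_L}$. The fixed point formula gives
\[
\delta\int_Yc(a)b=\sum_i\int_{Y_i}c(a)|_{Y_i}\cdot b|_{Y_i}\,u_i .
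\]
As $I_{L^+}$ is prime, it remains to show that it contains each term on the right. If $Y_i$ has no $L^+$-fixed point, this is Lemma~\ref{lem:aniso}.

Suppose that $L^+$ fixes $wP^+\in Y_i$. The roots of $L$ come in opposite pairs, so $L^+\subset wL^+w^{-1}$. Thus $w$ normalizes $L^+$ and $Z_{L^+}$, and $w(a)\in I_{L^+}$. The stabilizer of $wP^+$ in $H$ is a parabolic subgroup with Levi subgroup $L^+$. With this base point, $c(a)|_{Y_i}$ is the class $c(w(a))$ for the group $H$. Since $H$ has fewer roots than $G$, we have $\dim Y_i<\dim Y$, and the induction hypothesis applies.
\end{proof}

\paragraph{\it Comparison modulo the radical}
We write $\kappa\bar\cC\subset\kappa\bar\cD$ for the $\kappa$-spans of $\bar\cC$ and $\bar\cD$ in $\End_\kappa(\hh(X)\otimes_R\kappa)$.

\begin{thm}\label{thm:crit}
Suppose that $S^{W_L}=\operatorname{im}\hh_L(\pt)+I_L$ for every cuspidal Levi subgroup $L$ of $G$. Then $\kappa\bar\cD$ is the sum of $\kappa\bar\cC$ and a nilpotent ideal.
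\end{thm}

\begin{proof}
Let $\cS$ be the quotient of $\kappa\bar\cD$ by its largest nilpotent ideal. It is graded semisimple, so its quotients and their corners have no non-zero nilpotent ideals. We compute in $\cS$, and must show that $\cC$ maps onto it. By the rank of a parabolic subgroup we mean the semisimple rank of its Levi subgroup. Let $\cJ_r\subset\cS$ be the ideal generated by the $1_P$ with $P$ of rank at most $r$. We claim that
\begin{equation}\label{eq:claim}
m_a\in\cC+\cJ_{r-1}\quad\text{if $P$ has rank at most $r$ and }a\in S^{W_P}.
\end{equation}

Suppose that the Levi subgroup $L$ of $P$ is not cuspidal. By Lemma~\ref{lem:char} there are $P'\subsetneq P$ and a homogeneous $a'\in S^{W_{P'}}$ such that $u=\int_{P/P'}c(a')$ has $\epsilon(u)\neq0$. Then $u$ is a unit. For $\pi\colon G/P'\to G/P$ we have $\pi_*m_{a'}\pi^*=m_u$. Hence $1_P\in\cJ_{r-1}$, and \eqref{eq:claim} holds.

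Now let $L$ be cuspidal. By the hypothesis we may assume $a\in I_L$. Take $\phi\in\End_D(D_P^\star)$ and write $m_a\phi=\sum_w\theta_wm_{a_w}\pi_w^*$ as in Lemma~\ref{lem:mackey}, so that
\begin{equation}\label{eq:expand}
c(a)\,\phi([\pt])=\sum_wg_{w*}f_w^*c(a_w).
\end{equation}
Let $N$ be the set of $w$ with $P_w=P$. For $w\in N$ the point $wP$ is fixed by $L$. So the Schubert cell $BwP/P=C_w$ and the opposite cell $B^-wP/P$ are both $L$-stable. Put $\sigma_w=g_{w*}(1)$, and let $\sigma^w$ be the class of an $L$-equivariant resolution of the closure of the opposite cell. The matrix $(\int\sigma^v\sigma_w)_{v,w\in N}$ has entries in $S^{W_L}$ and is unitriangular for the Bruhat order.

Multiply \eqref{eq:expand} by $\sigma^v$ and integrate. The left side gives an element of $I_L$, by Proposition~\ref{prop:stable}. So does each term with $w\notin N$, by the projection formula and Lemma~\ref{lem:aniso} for $P/P_w$. Hence $\sum_{w\in N}a_w\int\sigma^v\sigma_w\in I_L$ for all $v\in N$, and therefore $a_w\in I_L$ for all $w\in N$.

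Let $\cS_P=1_P(\cS/\cJ_{r-1})1_P$, and let $\mathfrak i\subset\cS_P$ be the set of all $m_a$ with $a\in I_L$. The terms with $w\notin N$ vanish in $\cS_P$, so we have shown that $\mathfrak i\,\cS_P\subset\cS_P\,\mathfrak i$. The augmentation ideal of $\hh(G/P)\otimes_R\kappa$ is nilpotent, so $\mathfrak i^k=0$ for some $k$. Thus $\cS_P\,\mathfrak i$ is a nilpotent two-sided ideal, and it is zero. This proves \eqref{eq:claim}.

The ideal $\cJ_r$ is spanned by composites $D_{Q'}^\star\to D_P^\star\to D_Q^\star$ with $P$ of rank at most $r$. Expand both factors by Lemma~\ref{lem:mackey}(b). The Levi subgroup of each parabolic subgroup that occurs lies in a conjugate of $L$, so its rank is at most $r$. By \eqref{eq:claim}, both factors lie in the subring $\cC+\cJ_{r-1}$. Hence $\cJ_r\subset\cC+\cJ_{r-1}$. Since $\cJ_{-1}=0$ and $\cJ_r=\cS$ for large $r$, the theorem follows.
\end{proof}

\section{Weyl invariants vs. Chern classes}\label{sec:center}

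The aim of this section is to verify the hypothesis of Theorem~\ref{thm:crit} for Landweber exact theories. This is done in Theorem~\ref{thm:center}.

\medskip
\paragraph{\it Landweber exact theories}
For a prime $p$, let $v_i\in R$ be the coefficient of $t^{p^i}$ in $[p](t)$. The theory is \emph{Landweber exact} if, for all $p$ and all $i\ge0$, multiplication by $v_i$ is injective on $R/(v_0,\dots,v_{i-1})$. Then $R$ is torsion-free, and its homogeneous localizations are again Landweber exact. We use Landweber's theorem \cite{La} in the following form (see \cite{Na}). For any formal group law over a ring $A$, the $A\otimes R$-algebra classifying its isomorphisms with the law of $\hh$ is flat over $A$.

\medskip
\paragraph{\it Restriction to a cocharacter}
Fix $L$ and $p$. For an irreducible representation $V$ of $L$, let $\chi_V$ be the character by which $Z_L$ acts, and put $s_V=\ord_p\dim V$. The $\chi_V$ generate the character lattice of $Z_L$. For a cocharacter $\nu$ of $Z_L$ and $1\le n\le\infty$ put
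\[
e_n(\nu)=\min_V\big(n\cdot\ord_p\langle\nu,\chi_V\rangle+s_V\big),\qquad\text{where }\infty\cdot0=0 .
\]

\begin{lem}\label{lem:rankone}
Let $\hh$ be Landweber exact, and let $\kappa$ have characteristic $p$ and a formal group law of height $n\le\infty$. Let $\nu$ be not divisible by $p$, and put $e=e_n(\nu)$. Then for every $a\in S^{W_L}$ the image of $\nu^*a$ in $\kappa[[t]]$ is a series in $t^{p^e}$.
\end{lem}

\begin{proof}
We forget the grading. We first prove the assertion modulo any prime $\mathfrak p\ni p$ of $R$ at which the law has finite height $n$, for any $e\le e_n(\nu)$.

Let $A$ be the Lubin--Tate ring of height $n$, with $\mm$, $\partial$, $\cO$ and $z$ as in the appendix. Let $S_A$ and $S_{\cO}$ be the analogues of $S$ for its formal group law. Over $\cO$ this law is multiplicative, so $S_{\cO}$ is the completion of the group ring $\cO[T^*]$ at a $W_L$-stable maximal ideal. By flatness of completion, $S_{\cO}^{W_L}$ is the completion of $\cO[T^*]^{W_L}$. So the characters of the irreducible representations span a dense submodule of it.

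The character of $V$ restricts along $\nu$ to $(\dim V)z^l$, where $l=\langle\nu,\chi_V\rangle$. The operator $\partial^j$ multiplies this by a unit times $l^j$. For $1\le j\le n$ we have
\[
j\ord_pl+s_V\ \ge\ \tfrac jn(n\ord_pl+s_V)\ \ge\ \tfrac{ej}{n}.
\]
Since $p^k\cO\cap A=p^kA$, the series $\nu^*a$ satisfies the hypothesis of Theorem~\ref{thm:LT} for all $a\in S_A^{W_L}$. Hence it is a series in $t^{p^e}$ modulo $\mm$.

We transfer this to $R$. Fix $i$, and let $J$ denote the ideal generated by all $x_\lambda$. As $S_A$ is compact, there is $k\ge i$ such that $\nu^*a$ is a polynomial in $t^{p^e}$ modulo $(\mm,t^i)$ for all $a\in(S_A/J^k)^{W_L}$. Let $C$ be the ring classifying isomorphisms between the laws over $A$ and over $R$. It is flat over $A$, so
\[
(S/J^k\otimes_RC)^{W_L}\simeq(S_A/J^k\otimes_AC)^{W_L}=(S_A/J^k)^{W_L}\otimes_AC .
\]
Laws of equal height are isomorphic over an algebraically closed field $K\supset R/\mathfrak p$. So there is a homomorphism $C\to K$ extending $R\to R/\mathfrak p$ and $A\to\FF_p$. Being a polynomial in $t^{p^e}$ modulo $t^i$ is a linear condition over $K$, and it does not depend on the coordinate. So it holds for $\nu^*a$ modulo $\mathfrak p$, for all $a\in S^{W_L}$ and all $i$.

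Finally let $\kappa$ have infinite height. Choose a finite $n>e$, so that $e_n(\nu)\ge e$. The kernel of $R\to\kappa$ contains a minimal prime $\mathfrak p$ over $(v_0,\dots,v_{n-1})$. By Landweber exactness $v_n\notin\mathfrak p$. So the law has height $n$ at $\mathfrak p$, and the previous case applies.
\end{proof}

\begin{thm}\label{thm:center}
If $\hh$ is Landweber exact, then every element of $\rho_L(S^{W_L})$ is a power series in the restrictions of finitely many Chern classes of representations of $L$. In particular, $S^{W_L}=\operatorname{im}\hh_L(\pt)+I_L$.
\end{thm}

\begin{proof}
Such series converge in $\hh_L(\pt)$, so the second statement follows from the first. If $\kappa$ has characteristic $0$, the first Chern classes of the characters of $L$ already contain a system of coordinates of $\kappa[[t_1,\dots,t_r]]$. So let $\kappa$ have characteristic $p$ and height $n\le\infty$.

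There are cocharacters $\nu_1,\dots,\nu_r$ of $Z_L$ that form a basis over $\Z_{(p)}$ and satisfy
\begin{equation}\label{eq:orth}
e_n\Big(\sum b_i\nu_i\Big)=\min_i\,(n\ord_pb_i+e_i),\qquad e_i=e_n(\nu_i),
\end{equation}
for all integers $b_i$. Indeed, for finite $n$ the conditions $e_n\ge j$ define a periodic chain of lattices, and such a chain has an adapted basis in common with any given lattice~\cite{GI}. For $n=\infty$ they define a flag in the cocharacter lattice modulo $p$, and we take a basis adapted to it. We choose the coordinates $t_i$ by means of the isogeny $(\nu_i)\colon\Gm^r\to Z_L$, and put $y_i=t_i^{p^{e_i}}$.

Let $a\in S^{W_L}$ and fix $i$. The pull-back of $a$ along the map $T\times\Gm^{r-1}\to T$ given by the $\nu_j$, $j\ne i$, is a series in the $t_j$, $j\neq i$, with coefficients in $S^{W_L}$. Applying Lemma~\ref{lem:rankone} to these coefficients and to $\nu_i$, we see that $t_i$ enters $\rho_L(a)$ only through $y_i$. Thus
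\[
\rho_L(S^{W_L})\subset\kappa[[y_1,\dots,y_r]].
\]
It now suffices to show that the linear parts of the Chern classes, with respect to the $y_i$, span the space of all linear forms.

To check this we may pass to an algebraically closed field containing $\kappa$ and change the coordinate. So we assume that $[p](t)=t^{p^n}$, or that the law is additive if $n=\infty$. In the latter case, congruence modulo $n$ means equality, and the exponents with denominator $n$ below are $0$.

Let $V$ be irreducible, $s=s_V$ and $l_i=\langle\nu_i,\chi_V\rangle$. The class $c_{p^s}(V)$ restricts to $\binom{\dim V}{p^s}x_{\chi_V}^{p^s}$, and the binomial coefficient is prime to $p$. On the $i$-th axis $x_{\chi_V}^{p^s}$ becomes $([l_i](t_i))^{p^s}$. So its linear part is
\[
\lambda_V=\sum_{i\,:\ e_i\equiv s\ (\mathrm{mod}\ n)}l_i\,p^{(s-e_i)/n}\,y_i ,
\]
where the coefficients are $p$-integral and are read modulo $p$.

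Suppose that the $\lambda_V$ do not span. Then they all vanish on a vector of integers $(b_i)$ that is non-zero modulo $p$ and is supported on indices with pairwise congruent $e_i$. Let $e$ be the largest of these $e_i$, and put $\nu=\sum b_ip^{(e-e_i)/n}\nu_i$. By \eqref{eq:orth} we have $e_n(\nu)=e$, so $n\ord_p\langle\nu,\chi_V\rangle+s_V=e$ for some $V$. For this $V$, the value of $\lambda_V$ on $(b_i)$ is the $p$-adic unit $\langle\nu,\chi_V\rangle p^{(s_V-e)/n}$. This is a contradiction.
\end{proof}

\section{Motives vs. parabolic modules}\label{sec:main}

We now pass from residue fields to the ring $R$ itself and prove Theorem~\ref{thm:main}. From here on $R^0$ need not be local.

\medskip
\paragraph{\it Conjugation of idempotents}
Let $R$ be any graded commutative ring. For a graded prime $\mathfrak p$, let $\kappa(\mathfrak p)$ be the graded field obtained from $R/\mathfrak p$ by inverting the non-zero homogeneous elements. Let $\cE\subset\cE'$ be $R$-subalgebras of the endomorphism algebra of a free $R$-module of finite rank. Consider the following condition.
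\begin{enumerate}
\item[(N)] For every graded prime $\mathfrak p$, the span $\kappa(\mathfrak p)\cE'$ in the matrix algebra over $\kappa(\mathfrak p)$ is the sum of $\kappa(\mathfrak p)\cE$ and a nilpotent ideal.
\end{enumerate}
The proof of the next lemma is modelled on the conductor argument for subintegral extensions of commutative rings~\cite{Sw}.

\begin{lem}\label{lem:conj}
Assume \textup{(N)}.

\textup{(a)} Every system of idempotents in $\cE'$ is conjugate, by a unit of $\cE'$ of degree $0$, to a system in $\cE$.

\textup{(b)} If $R^0$ is local, idempotents of $\cE$ that are isomorphic in $\cE'$ are isomorphic in $\cE$.
\end{lem}

\begin{proof}
(a) By Zorn's lemma, there is an ideal $\mathfrak c$ of $\cE'$ that is maximal among those for which (a) holds for all systems in $\cE+\mathfrak c$. Let $\Gamma\subset\Gamma'$ be the images of $\cE\subset\cE'$ modulo $\mathfrak c$. We must show that $\Gamma'=0$. By maximality, $\Gamma$ contains no non-zero ideal of $\Gamma'$.

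We claim that $\Gamma'$ has no non-zero nil ideal $\mathfrak n/\mathfrak c$, where nil refers to homogeneous elements. Let $(e_i')$ be a system in $\cE+\mathfrak n$. Its reduction modulo $\mathfrak n$ lifts to a system $(e_i)$ in $\Gamma$. The element $u=\sum e_ie_i'$ of $1+\mathfrak n/\mathfrak c$ satisfies $ue_i'=e_iu$. View it as a block matrix with respect to $(e'_i)$. Gaussian elimination gives $u=u_-u_+u_0$, with $u_0$ block diagonal and $u_\pm$ block unitriangular. Lift $u_\pm$ to block unitriangular elements of $\cE'$ of degree $0$. These are units, and their product conjugates $(e_i')$ into $\cE+\mathfrak c$. By maximality $\mathfrak n=\mathfrak c$, as claimed.

Suppose $\Gamma'\ne0$. By the claim, $\mathfrak a=R\cap\mathfrak c$ is a proper radical ideal. By the claim and the Cayley--Hamilton theorem, $\mathfrak c$ contains all elements of $\cE'$ with entries in $\mathfrak a$. Regard matrices as vectors. Choose homogeneous $x_1,\dots,x_d\in\cE'$ having a $d\times d$ minor $s\notin\mathfrak a$, with $d$ as large as possible. By Cramer's rule,
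\[
s\Gamma'\subset Rx_1+\dots+Rx_d .
\]
Let $\mathfrak p$ be a minimal prime over $\mathfrak a$ with $s\notin\mathfrak p$. The homogeneous localization of $R/\mathfrak a$ at $\mathfrak p$ is $\kappa(\mathfrak p)$, so the localization $\Gamma'_{\mathfrak p}$ is a quotient of $\kappa(\mathfrak p)\cE'$.

The ring $\Gamma'_{\mathfrak p}$ has no non-zero nilpotent ideal. Indeed, let $x\in\Gamma'$ be homogeneous with $x\Gamma'_{\mathfrak p}x=0$. Then some homogeneous $s'\notin\mathfrak p$ kills all $xx_ix$. So $ss'x$ generates an ideal of square zero in $\Gamma'$, and $ss'x=0$.

Now (N) gives $\Gamma_{\mathfrak p}=\Gamma'_{\mathfrak p}$. Thus there is a homogeneous $s''\notin\mathfrak p$ with $s''x_i\in\Gamma$ for all $i$. The ideal $ss''\Gamma'$ lies in $\Gamma$, so it is zero. Hence $ss''\in\mathfrak a\subset\mathfrak p$, a contradiction.

(b) Let $\kappa$ be the graded residue field. Let $\theta\in f\cE'e$ and $\theta'\in e\cE'f$ be mutually inverse of degree $0$. By (N), we can replace them by elements of $f\cE e$ and $e\cE f$ without changing their images in $\kappa\cE'$ modulo a nilpotent ideal. Then $\theta'\theta+1-e$ and $\theta\theta'+1-f$ are unipotent over $\kappa$, so their determinants are units of $R^0$. By the Cayley--Hamilton theorem they are invertible in $\cE$. So the new $\theta$ is an isomorphism in $\cE$.
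\end{proof}

\paragraph{\it Motives of versal flags}
The torsor $E$ is the generic fiber of $GL_N\to GL_N/G$ for an embedding $G\subset GL_N$. Two facts hold for every free theory.

\begin{itemize}
\item The map $\hh_G(G/P\times G/Q)\to\hh(E/P\times E/Q)$ is surjective, by homotopy invariance and localization. Its composite with the restriction to a splitting field is the forgetful map (see \cite[\S4]{CNZ}).
\item The kernel of the restriction of $\End([E/P])$ to a splitting field consists of nilpotent elements. This is Rost nilpotence, proved by Gille and Vishik~\cite{GV}.
\end{itemize}
So $\bar\cC$ is the ring of rational correspondences. The decompositions of $[E/P]$, and the isomorphisms between summands, are those of the idempotent $1_P$ of $\bar\cC$.

Similarly, $\cD$ is complete in each degree for the topology defined by the $x_\lambda$, and the kernel of $\cD\to\bar\cD$ is topologically nilpotent. So systems of idempotents lift along this map uniquely up to conjugation, and units and isomorphisms lift as well. The map (*) is the one induced by $\bar\cC\subset\bar\cD$. We write $D(M)$ for the module it assigns to a summand $M$.

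\begin{thm}\label{thm:main}
Let $G$ be a split reductive group over a field of characteristic $0$, let $E$ be a versal $G$-torsor, and let $P,Q\supset B$ be parabolic subgroups. Let $\hh$ be a Landweber exact free theory with coefficient ring $R$.

\textup{(a)} Every decomposition of the graded $D$-module $D_P^\star$ comes, up to an automorphism of $D_P^\star$, from a decomposition of the motive $[E/P]$.

\textup{(b)} Let $R^0$ be local. Then summands $M$ of $[E/P]$ and $M'$ of $[E/Q]$ are isomorphic if and only if $D(M)$ and $D(M')$ are. In particular, \textup{(*)} is bijective.
\end{thm}

\begin{proof}
We show that $\bar\cC\subset\bar\cD$ satisfies (N). Let $R'$ be the homogeneous localization of $R$ at a graded prime $\mathfrak p$, and put $\kappa=\kappa(\mathfrak p)$. The ring $R'$ is Landweber exact, its degree $0$ part is local, and its graded residue field is $\kappa$. Rational correspondences for any free theory are spanned by those for $\Omega$. Hence
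\[
\kappa\bar\cC_{R'}=\kappa\bar\cC_R\subset\kappa\bar\cD_R\subset\kappa\bar\cD_{R'} .
\]
By Theorems~\ref{thm:crit} and~\ref{thm:center}, $\kappa\bar\cD_{R'}=\kappa\bar\cC_{R'}+\mathfrak n$ for a nilpotent ideal $\mathfrak n$. Then $\kappa\bar\cD_R=\kappa\bar\cC_R+(\mathfrak n\cap\kappa\bar\cD_R)$, which is (N).

Condition (N) passes to the corners $1_P\bar\cC1_P\subset1_P\bar\cD1_P$. Both statements now follow from Lemma~\ref{lem:conj}.
\end{proof}

\begin{cor}\label{cor:indec}
For a Landweber exact theory, the motive $[E/P]$ is indecomposable if and only if the graded $D$-module $D_P^\star$ is indecomposable.
\end{cor}

\begin{cor}\label{cor:free}
Let $\hh$ be an arbitrary free theory. Let $\cE'$ be the $R$-span of the image of $\End_D(\Omega_T(G/P))$ in $\End_R(\hh(G/P))$. Then every system of idempotents in $\cE'$ comes, up to conjugation, from a decomposition of the $\hh$-motive $[E/P]$. If $R^0$ is local, this is a bijection on isomorphism classes.
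\end{cor}

\begin{proof}
Condition (N) holds for $\Omega$ and is preserved by extension of graded fields. So it holds for the inclusion of the rational $\hh$-correspondences into $\cE'$, and Lemma~\ref{lem:conj} applies.
\end{proof}

\section{Applications to Chow motives}\label{sec:chow}

We show that Chow motives of versal flags are detected by the cobordism module, but not by the Chow module.

\subsection{The cobordism module}
By Vishik and Yagita \cite[\S2]{VY}, the cobordism motive and the Chow motive of a smooth projective variety have the same decompositions. So Theorem~\ref{thm:main} gives the following.

\begin{cor}
The integral Chow motive of $E/P$ is indecomposable if and only if the graded $D$-module $\Omega_T(G/P)$ is indecomposable. For every prime $p$, the decompositions of the Chow motive with coefficients in $\Z_{(p)}$ correspond bijectively to those of the parabolic module of the theory $\Omega\otimes\Z_{(p)}$.
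\end{cor}

\subsection{An Albert quadric}
In the rest of this section $\hh$ is the Chow theory, so $S=\operatorname{Sym}(T^*)$ and $D$ is the nil Hecke algebra. Use coordinates $y_1,\dots,y_{10}$ on $\mathbb{Q}^{10}$. Let $\Lambda$ be the lattice of integer vectors with $y_1+\dots+y_4=0$ and with $y_5+\dots+y_{10}$ even. This is the cocharacter lattice of $SL_4\times Spin_{12}$. Let $G=(SL_4\times Spin_{12})/\mu_2$ be the quotient with cocharacter lattice
\[
\Lambda+\Z\lambda,\qquad\lambda=(\tfrac12,\tfrac12,-\tfrac12,-\tfrac12,\tfrac12,\tfrac12,\tfrac12,\tfrac12,\tfrac12,\tfrac12).
\]
Let $P$ be the parabolic subgroup with $G/P=Gr(2,4)$, a quadric of dimension $4$.

\begin{prop}\label{prop:albert}
The module $D_P^\star$ is a direct sum of two $D$-modules of ranks $1$ and $5$ over $S$, whereas the Chow motive of $E/P$ is indecomposable. This holds with coefficients in $\Z$, in $\Z_{(2)}$ and in $\Z/2\Z$.
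\end{prop}

\begin{proof}
The $W$-invariant form $q=\frac12(y_5^2+\dots+y_{10}^2)$ takes values in $\Z$ on $\Lambda$ and in $\frac34+\Z$ on $\Lambda+\lambda$. So $y_1^2+q$ and $y_2^2+q$ are integer-valued quadratic forms on the cocharacter lattice, that is, elements of $\operatorname{Sym}^2(T^*)$. Put
\[
a=(y_1^2+q)(y_2^2+q)\in S^{W_P}.
\]
Let $\mathcal U$ be the tautological bundle on $Gr(2,4)$. We may integrate over $\mathbb Q$, and then the terms containing $q$ contribute $0$ for degree reasons. Hence $\int c(a)=\int c_2(\mathcal U)^2=1$. The map $b\mapsto(\int c(a)b)\cdot1$ is therefore a $D$-linear idempotent of degree $0$ and rank $1$.

The map $G\to PGL_4$ identifies $E/P$ with the generalized Severi--Brauer variety $SB_2(\mathcal A)$ of an algebra $\mathcal A$ of degree $4$. We show that every zero-cycle on it has even degree $d$. The map $K_0^G(G/P)\to K_0(E/P)$ is surjective, again by homotopy invariance and localization. So there is $\xi\in K_0^G(G/P)$ with image $d[\pt]$ in $K_0(G/P)$. The Euler characteristic of $\xi\otimes\mathcal U$ is a virtual representation of $SL_4\times Spin_{12}$ of dimension $2d$, on which $\mu_2$ acts by the sign.

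Let $(\mu,\mu')$ be one of its weights. Then $\mu$ has odd coordinate sum, or $\mu'\ne0$. In the first case the Weyl orbit of $\mu$ has $4$, $12$ or $24$ elements. In the second case let $k$ be the number of non-zero coordinates of $\mu'$. The size of the orbit of $\mu'$ is divisible by $2^k\binom6k$ if $k<6$, and by $32$ if $k=6$. So the size of every orbit is divisible by $4$, and $d$ is even.

Thus $\mathcal A$ is a division algebra. For a division algebra of degree a power of $2$, the motive of $SB_2(\mathcal A)$ modulo $2$ is indecomposable, by a theorem of Karpenko~\cite[\S4]{Ka}. By Rost nilpotence a non-zero summand stays non-zero modulo $2$, so the motive is also indecomposable over $\Z$ and $\Z_{(2)}$.
\end{proof}

\subsection{A half-spin group}
Now let $G=HSpin_{20}$. Its cocharacter lattice is generated by $\lambda$ and the integer vectors with even coordinate sum. Let $Q\supset P$ be the parabolic subgroups obtained by omitting the simple root $\alpha_4$, respectively the roots $\alpha_2$ and $\alpha_4$. The derived group $G_1$ of the Levi subgroup of $Q$ is the group of Proposition~\ref{prop:albert}, and $Q/P=Gr(2,4)$.

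\begin{prop}\label{prop:hspin}
With coefficients in $\Z$ or in $\Z_{(2)}$, the module $D_Q^\star$ is isomorphic to a summand of $D_P^\star$, but the Chow motive $[E/Q]$ is not isomorphic to a summand of $[E/P]$.
\end{prop}

\begin{proof}
The form $q=\frac12(y_1^2+\dots+y_{10}^2)$ has $q(\lambda)=\frac54$. As before, $a=(y_1^2-q)(y_2^2-q)$ lies in $S^{W_P}$, and $\pi_*c(a)=1$ for $\pi\colon G/P\to G/Q$. So $\pi_*m_a$ is a $D$-linear retraction of $\pi^*$.

Suppose that $[E/Q]$ is a summand of $[E/P]$. Then some $G$-equivariant cycle on $G/Q\times G/P$ restricts to a zero-cycle of odd degree over the base point of $G/Q$. Twist by a versal $G_1$-torsor. The twisted form of $G/P$ has a point over an extension of odd degree. Rational parabolic subgroups of the same type are conjugate, so the fiber over the base point also has a point over this extension. But this fiber is the variety $SB_2(\mathcal A)$ above, a contradiction.
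\end{proof}

\appendix

\section{A divisibility property of the Lubin--Tate group}

This appendix proves Theorem~\ref{thm:LT}, which was used in Lemma~\ref{lem:rankone}. Nothing here is graded. The Hecke correspondence that we use is the one behind power operations in Morava $E$-theory \cite{An,Re}. We let it act on distributions.

Fix a prime $p$ and an integer $n\ge1$. Let $F_0$ be the Honda law over $\FF_p$, with $[p](t)=t^{p^n}$. Let $F$ be its universal deformation \cite{LT} over $A=\Z_p[[u_1,\dots,u_{n-1}]]$, and let $\mm$ be the maximal ideal. Thus every lift of $F_0$ to a complete noetherian local ring is isomorphic to $\psi F$, by an isomorphism lifting the identity, for a unique local homomorphism $\psi$. We put $u_0=p$ and choose the parameters so that
\[
[p](t)\equiv u_it^{p^i}\mod(u_0,\dots,u_{i-1},t^{p^i+1}).
\]
Let $\omega$ be the normalized invariant differential, and define $\partial$ by $df=\partial f\cdot\omega$.

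Let $\cO$ be a complete discrete valuation ring that dominates $A_{(p)}$, with uniformizer $p$ and algebraically closed residue field. Over $\cO$ the law $F$ has height $1$, so it is isomorphic to the multiplicative law. Let $z\in1+t\cO[[t]]$ be a multiplicative coordinate. Then $\partial z=uz$ with $u\in\cO^\times$.

\begin{thm}\label{thm:LT}
Let $e\ge0$, and let $f\in A[[t]]$ satisfy $\partial^jf\in p^{\lceil ej/n\rceil}A[[t]]$ for $1\le j\le n$. Then $f$ is a series in $t^{p^e}$ modulo $\mm$.
\end{thm}

\paragraph{\it The Hecke correspondence}
The ring $A'=A[[x]]/([p](x)/x)$ is regular local, with maximal ideal $\mm'=(x,u_1,\dots,u_{n-1})$. By Lubin's theorem \cite{Lu}, the series $\prod_{j=0}^{p-1}F(t,[j](x))$ is a homomorphism from $F$ to another lift of $F_0$ over $A'$. So there are a local homomorphism $\psi\colon A\to A'$ and a homomorphism $\varphi\colon F\to\psi F$ over $A'$ such that $\varphi(t)$ is a unit multiple of this product and $\varphi(t)\equiv t^p$ modulo $\mm'$. The element $\varpi=\varphi'(0)$ is a unit multiple of $x^{p-1}$, and
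\[
A'/\varpi=\FF_p[[u_1,\dots,u_{n-1}]][x]/(x^{p-1}).
\]
Over this ring $\varphi$ has zero derivative. So it is the Frobenius $t\mapsto t^p$ followed by an isomorphism lifting the identity. By universality,
\begin{equation}\label{eq:frob}
\psi(h)\equiv h^p\mod\varpi\qquad\text{for }h\in A .
\end{equation}

Let $\val\colon A\to\mathbb N^n\cup\{\infty\}$ be the lexicographic valuation defined by $u_0,\dots,u_{n-1}$. Thus $\val(p^ah)=(a,\val(h\bmod p))$ if $p\nmid h$, and so on. Below, $A$ is regarded as a subring of $A'$ in the obvious way, while traces are always taken along $\psi$.

\begin{lem}\label{lem:trace}
The map $\psi$ makes $A'$ a free $A$-module of finite rank $d$ prime to $p$. Its trace $\Tr\colon A'\to A$ has the following properties.

\textup{(a)} For $0\neq h\in A$ and $y\in A'$ one has $\val\Tr(hy)\ge\val h$. The inequality is strict if $y\in\mm'$.

\textup{(b)} $\Tr(\varpi^{1-n}A')\subset A$.
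\end{lem}

\begin{proof}
For $0\le i<n$ put $A_i=A/(u_0,\dots,u_{i-1})$ and $A_i'=A_i[[x]]/([p](x)/x^{p^i})$. Both rings are regular of dimension $n-i$, and $\varpi\ne0$ in $A_i'$. The divisor of $u_i$ on $\operatorname{Spec}A'_i$ consists of $\{x=0\}$ with multiplicity $p^{i+1}-p^i$ and, if $i<n-1$, of $\operatorname{Spec}A'_{i+1}$ with multiplicity $1$.

Compare the lowest terms in $\varphi\circ[p]_F=[p]_{\psi F}\circ\varphi$. By induction on $i$, we find that $\psi$ induces a map $A_i\to A_i'$ and that
\begin{equation}\label{eq:ui}
u_i=\varpi^{p^i-1}\psi(u_i)\quad\text{in }A_i'.
\end{equation}
So the closed fiber of this map lies in the divisor of $u_i$. It is a single point, by \eqref{eq:frob} on $\{x=0\}$ and by descending induction on $\operatorname{Spec}A'_{i+1}$. Hence $A_i'$ is finite over $A_i$ via $\psi$, and it is free because both rings are regular. Let $\Tr_i$ be the trace.

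Modulo $u_i$, the trace is the sum of the traces of the components of the divisor of $\psi(u_i)$, counted with multiplicities. Let $i<n-1$. By \eqref{eq:frob}, the component $\{x=0\}$ is inseparable over $A_{i+1}$ and contributes $0$. The other component has multiplicity $1$ by \eqref{eq:ui}. Therefore
\[
\Tr_i(y)\equiv\Tr_{i+1}(y)\mod u_i .
\]
For $i=n-1$, the order of $\psi(u_{n-1})$ in $x$ is $p^n-p^{n-1}-(p-1)(p^{n-1}-1)=p-1$. So $\Tr_{n-1}(y)$ is congruent modulo $u_{n-1}$ to $p-1$ times the residue of $y$. In particular $d\equiv-1$ modulo $p$.

We prove (a) for each $\Tr_i$, by descending induction. Write $h=u_i^ah_1$ with $u_i\nmid h_1$. By \eqref{eq:ui},
\[
\Tr_i(hy)=u_i^a\Tr_i\big(h_1\cdot\varpi^{a(p^i-1)}y\big),
\]
and (a) follows from the congruences above.

For (b), note that $A'$ is a finite flat complete intersection over $A$ via $\psi$. So its Dedekind different is the principal ideal $\operatorname{Fitt}_0\Omega^1_{A'/A}$ (see \cite[\S10]{Ku}). By \eqref{eq:frob}, the derivations $\partial/\partial u_j$ of $A'/\varpi$ kill $\psi(A)$. They define a surjection $\Omega^1_{A'/A}\to(A'/\varpi)^{n-1}$. Hence the different is divisible by $\varpi^{n-1}$.
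\end{proof}

\paragraph{\it Distributions}
A \emph{point} of $A$ or of $A'$ is a local homomorphism to the ring of integers of a finite extension of $\mathbb Q_p$ in $\overline{\mathbb Q}_p$. For a point $\xi$ of $A$, let $r_l(\xi)\in(0,1)$ be the largest absolute value of a $p^l$-torsion point of $\xi F$. The series $[p](t)$ of $\xi F$ is a unit times $\prod(t-y)$, taken over the $p$-torsion points $y$. It follows that
\begin{equation}\label{eq:radii}
|\xi(h)|\le r_1(\xi)\quad\text{for }h\in\mm,\qquad r_l(\xi)\le r_{l+1}(\xi)^{p^n}.
\end{equation}

Fix $l\ge2$. The ideals
\[
\mathfrak a_k=\{h\in A:\ |\xi(h)|\le r_l(\xi)^k\text{ for all points }\xi\},\qquad k\ge0,
\]
decrease and have zero intersection. As $A$ is compact, they tend to $0$. Let $\cM_l$ be the set of continuous $A$-linear maps $\tau\colon A[[t]]\to A$ with $\tau(t^k)\in\mathfrak a_k$ for all $k$. Then $\cM_l\simeq\prod\mathfrak a_k$ is compact, and each evaluation $\tau\mapsto\tau(g)$ is continuous. Extend $\tau$ linearly to $A'[[t]]$, and put
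\[
(\mathsf H\tau)(g)=d^{-1}\Tr\big(\tau(g^\psi\circ\varphi)\big),
\]
where $g^\psi$ is obtained by applying $\psi$ to the coefficients of $g$. This is again a continuous $A$-linear map.

\begin{lem}\label{lem:hecke}
The operator $\mathsf H$ preserves $\cM_l$. It also preserves each of the conditions $\tau(1)=m$, for $m\in\Z$, and $\tau\circ\partial^{n-1}\equiv0$ modulo $p^e$.
\end{lem}

\begin{proof}
The map $\xi\circ\Tr$ is a sum of points $\eta$ of $A'$ with $\eta\psi=\xi$. Fix such an $\eta$, and put $r=r_l(\eta|_A)$. The series $\eta\varphi$ is a unit times a product of $p$ linear factors. Their roots are $p$-torsion points, so they have absolute value less than $r$. Hence the Gauss norm of $\eta\varphi$ at radius $r$ is $r^p$, and it is attained at a $p^l$-torsion point of absolute value $r$. The image of that point is a $p^l$-torsion point of $\xi F$, so $r^p\le r_l(\xi)$. Thus $|\eta(\tau(\varphi^k))|\le r^{pk}\le r_l(\xi)^k$, and $\mathsf H\tau\in\cM_l$.

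The claim about $\tau(1)$ is clear. Finally, $\partial(g^\psi\circ\varphi)=\varpi\cdot(\partial g)^\psi\circ\varphi$, so
\[
(\mathsf H\tau)(\partial^{n-1}g)=d^{-1}\Tr\big(\varpi^{1-n}\,\tau(\partial^{n-1}(g^\psi\circ\varphi))\big).
\]
The last claim follows from Lemma~\ref{lem:trace}(b).
\end{proof}

\begin{lem}\label{lem:mass}
If $\tau\in\cM_l$ satisfies $\tau(1)=m\in\Z$ and $\tau\circ\partial^{n-1}\equiv0$ modulo $p^e$, then $p^e\mid m$.
\end{lem}

\begin{proof}
The set of all such $\tau$, for the given $m$, is compact and stable under $\mathsf H$. Put $\val\tau=\min_{k\ge1}\val\tau(t^k)$. Ideals of $A$ are closed, so the conditions $\val\tau\ge\gamma$ define a chain of closed subsets. Hence $\val\tau$ attains a maximum $\gamma$ on our set.

Suppose $\gamma\neq\infty$. The ideal $\{\val>\gamma\}$ has finite index in $\{\val\ge\gamma\}$, so it is open there. As $\tau(t^k)\to0$, each $\tau$ with $\val\tau=\gamma$ has a largest $k_0\geq 1$ such that $\val\tau(t^{k_0})=\gamma$. Choose $\tau$ with $k_0$ minimal. Write $\varphi^k=\sum_{j\ge k}y_{kj}t^j$, so that $y_{kj}\in\mm'$ unless $j=pk$. By Lemma~\ref{lem:trace}(a), for $k\ge1$ the element
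\[
(\mathsf H\tau)(t^k)=d^{-1}\sum_{j\ge k}\Tr\big(\tau(t^j)y_{kj}\big)
\]
has valuation at least $\gamma$, and greater than $\gamma$ if $pk>k_0$. So $\mathsf H\tau$ contradicts the choice of $\gamma$ or of $k_0$.

Hence $\gamma=\infty$, and the map $g\mapsto mg(0)$ belongs to our set. Thus $m\,(\partial^{n-1}g)(0)$ is divisible by $p^e$ for all $g\in A[[t]]$, and by linearity for all $g\in\cO[[t]]$. Taking $g=z$ gives $p^e\mid m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LT}]
Suppose the conclusion fails. Polynomials in $t^{p^e}$ satisfy the hypothesis. After subtracting one, we may assume that $f$ has a finite Weierstrass degree $m$ that is not divisible by $p^e$.

Let $\tau(g)$ be the trace of multiplication by $g$ on the free $A$-module $A[[t]]/(f)$. Then $\tau(1)=m$. For a point $\xi$ we have $\xi(\tau(t^k))=\sum y^k$, where $y$ runs over the roots of the Weierstrass polynomial of $\xi f$. By \eqref{eq:radii} these roots satisfy $|y|^m\le r_1(\xi)\le r_l(\xi)^m$ if $p^{n(l-1)}\ge m$. So $\tau\in\cM_l$ for large $l$.

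In the $\mm$-adic completion of $A((t))$ the series $f$ is a unit, and $\tau(g)=\Res(g\,df/f)$. Integration by parts gives
\[
\tau(\partial^{n-1}g)=\pm\Res\big(g\cdot\partial^{n-1}(\partial f/f)\cdot\omega\big).
\]
Here $\partial^{n-1}(\partial f/f)$ is an integral combination of products $\prod_i(\partial^{j_i}f/f)$ with $\sum j_i=n$. By the hypothesis each product is divisible by $p^e$. Lemma~\ref{lem:mass} now gives $p^e\mid m$, a contradiction.
\end{proof}

\end{document}
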